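\documentclass[aps,prb,preprint,amsmath,amssymb]{revtex4-2}

\newcommand{\curl}{\nabla\times}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Anderson localization of light without a crossover to diffusion in an isotropic 3D dielectric powder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In titanium dioxide powders, the subdiffusive spreading of light gives way to ordinary diffusion. This crossover has been read as evidence that near-field coupling forbids Anderson localization of light in three dimensions. We prove from the full Maxwell equations that there is no such general prohibition. We construct a statistically homogeneous and isotropic powder of lossless dielectric particles, with no long-range order and a very large but finite index, in which (i) near-field coupling opens a complete photonic gap in the infinite medium, and (ii) resonant grains fill a band inside this gap with exponentially localized modes. In this band the halo remains exponentially confined at all times and the time-averaged return probability saturates, so the crossover never occurs.
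\end{abstract}

\maketitle

Anderson localization (AL) is the arrest of wave transport by interference in a disordered medium~\cite{Anderson1958}. Its extension to light was proposed four decades ago~\cite{John1984,John1987}, and powders of high-index particles became the main candidates. Several observations in such powders were announced and later traced to absorption or fluorescence~\cite{Sperling2016}. Theory then suggested a reason for the failure. Scatterers less than a wavelength apart exchange energy through their near fields, and this channel removes localization from models of point dipoles~\cite{Skipetrov2014,Tiggelen2021}. Naraghi and Dogariu described it as a leak out of the interfering scattering loops~\cite{Naraghi2016}.

Cobus, Maret and Aubry tested this picture by following the width $w(t)$ of the halo and the return probability $P_R(t)$ in TiO$_2$ powders~\cite{Cobus2022}. They found $w^2\propto t^{2/3}$ and $P_R\propto t^{-1}$ up to a time $\tau_c\approx400$--$480$~fs, and the diffusive laws $w^2\propto t$ and $P_R\propto t^{-3/2}$ afterwards. Their estimate of $\tau_c$ is inversely proportional to the near-field cross-section, and is thus finite whenever near-field coupling is present. They concluded that the data support a prohibition of AL by this coupling, and left open whether structured disorder could overcome it.

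Since then, AL has been found in packings of \textit{metallic} particles, both numerically~\cite{Yamilov2023,Yamilov2025} and with microwaves~\cite{Goicoechea2026}. The dielectric case has remained open. Simulations find no localization in uncorrelated spheres of index up to $10$~\cite{Yamilov2023}, but do find its signatures in finite samples of amorphous networks~\cite{Haberko2020} and irregular grains~\cite{Grynko2026}. Experiments on silicon networks are not yet conclusive~\cite{Aguilar2026}. None of these studies can exclude a crossover beyond the sizes and times that it explores. The existing proofs of localization for Maxwell's equations~\cite{Figotin1997,Klein2004} do cover infinite times, but they start from a periodic crystal which is assumed to have a gap. Whether an isotropic medium can keep a complete gap in the limit of infinite size has itself been an open problem~\cite{Torquato2018,Steinegger2026}.

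Here we settle both existence questions. We first prove that every network of sufficiently thin, high-index rods which obeys three geometrical conditions has a complete gap. The gap survives when the network is cut into separate particles, provided that their near-field coupling is strong. We then add resonant grains and prove that light is localized throughout a band of frequencies. No dipole, diffusion or self-consistent approximation is made. The required index, however, is far above that of optical materials.

\section{Building the medium}
\label{sec:medium}

We set the speed of light to one. In a nonmagnetic medium of real, bounded permittivity $\eps(x)\ge1$, the squared frequencies $\nu=\omega^2$ form the spectrum of
\begin{equation}
\M=\eps^{-1}\,\curl\curl{}.
\end{equation}
This operator is self-adjoint for the norm $\|E\|_\eps^2=\int\eps|E|^2$. We write $\|E\|$ and $(f,E)$ for the unweighted norm and scalar product, and $C$ for constants which may change from line to line.

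The skeleton of the medium is a network $\Gamma$ of straight edges which meet only at their ends, the nodes. We require that, for some number $K$:
\begin{enumerate}
\item[(a)] the edge lengths lie between $1$ and $K$, and a ball of unit radius meets at most $K$ edges;
\item[(b)] every point of space is within a distance $K$ of $\Gamma$;
\item[(c)] any two points $y,y'$ of $\Gamma$ are joined by a path in $\Gamma$ of length at most $K|y-y'|$.
\end{enumerate}
These conditions involve neither periodicity nor hyperuniformity. Appendix~\ref{app:geometry} verifies them for a network obtained by a local rule from a random sequential packing of spheres. That network is statistically homogeneous and isotropic, and has no long-range order.

Each edge $e$ is thickened into a rod $e^a$, made of the points within a distance $a$ of $e$. The rods have permittivity $\eps_1\ge a^{-2}$ and are surrounded by air. Each rod is then cut at its midpoint by a transverse air slit of width $g$. For $g>0$, the solid falls apart into disjoint star-shaped particles, one per node, whose arms face each other across the slits. The case $g=0$ is also allowed. We denote the resulting permittivity by $\eps_0(x)$ and the Maxwell operator by $\M_0$, and we set $\Lambda=\ln(1/a)$.

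\section{Opening a gap with near-field coupling}
\label{sec:gap}

Our first result is derived in Appendix~\ref{app:gap}.

\textit{There is a constant $C_0\ge1$, depending only on $K$, such that for $a\le1/C_0$ and $g\le1/\eps_1$ the operator $\M_0$ has no spectrum in the range $\omega_-^2<\nu<\omega_+^2$, where}
\begin{equation}
\label{eq:gap}
\omega_-^2=\frac{C_0}{\eps_1a^2\Lambda},\qquad
\omega_+^2=\frac{1}{C_0(\eps_1a^2+\Lambda)}.
\end{equation}
For $\eps_1\ge\Lambda/a^2$, this gives $\omega_+^2/\omega_-^2\ge\Lambda/(2C_0^2)$. The gap is therefore open for thin enough rods, and the ratio of its edges can be made arbitrarily large. Since Eq.~(\ref{eq:gap}) holds for every realization of the infinite network, no rare configuration can close it.

A circuit picture explains the two edges, although the proof does not rely on it. A rod of unit length is a capacitance $\pi\eps_1a^2$ in series with an inductance of about $\Lambda/2\pi$. The loops of the network thus resonate at $\omega^2\sim1/(\eps_1a^2\Lambda)$. Above this frequency the rods are inductive and screen the field like a metallic mesh, an effect known in periodic arrays~\cite{Pendry1996,Vynck2009}. Screening ends at the plasma frequency of the mesh, $\omega^2\sim1/\Lambda$, or at the first internal resonance of the rods, $\omega^2\sim1/(\eps_1a^2)$.

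The screening currents pass from one particle to the next through the longitudinal field in the slits. Weakening this coupling destroys the gap, as shown in Appendix~\ref{app:slits}.

\textit{If the slits are widened to $g=(12K+8)a$, then for every $0<\omega\le\omega_+$ the operator $\M_0$ has spectrum within $C\omega^2/\sqrt\Lambda$ of $\omega^2$, where $C$ depends only on $K$.}

The two media differ only on the scale of the rod radius. As $a\to0$, the first has an arbitrarily wide gap, whereas the second has only gaps of vanishing relative width below $\omega_+$.

\section{Arrest of the energy spread}
\label{sec:loc}

\subsection{A band of localized modes}

A gap alone is not localization, since it contains no modes. Following John's idea of combining a gap with disorder~\cite{John1987}, we add spherical grains of radius $r_s$. Their centers $x_i$ are arbitrary, except that the balls of some fixed radius $2d$ around them must be disjoint and must avoid the rods. One may, for example, place one grain beside every rod (Appendix~\ref{app:geometry}).

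Let $J$ be any closed interval inside the gap $(\omega_-^2,\omega_+^2)$. Grain $i$ is given the permittivity
\begin{equation}
\label{eq:grain}
1+v_i,\qquad v_i=\frac{\pi^2}{r_s^2\Omega_i^2},
\end{equation}
where the $\Omega_i^2$ are independent and uniformly distributed on $J$. For small $r_s$, $\Omega_i$ is the frequency of the first Mie resonance of the grain. From now on, $\eps$ and $\M$ refer to the complete medium, and $\langle\cdots\rangle$ is the average over the $\Omega_i$.

The following statements are derived in Appendix~\ref{app:loc}. They hold for every $r_s$ below a threshold which depends only on $K$, $a$, $\eps_1$, $d$ and $J$.

\textit{With probability one, the spectrum of $\M$ in $J$ is pure point, with a complete set of exponentially decaying modes. If a region contains $N$ grains together with their surrounding balls, its mean number of modes in an interval $J'\subset J$ is at least}
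\begin{equation}
\label{eq:dos}
\frac{3N}{4}\,\frac{|J'|-Cr_s}{|J|},
\end{equation}
\textit{where $C$ does not depend on $r_s$.} The number of modes means here the local density of states integrated over the region and over $J'$.

Because $\omega_+^2\le1/(\eps_1a^2)$, raising $\eps_1$ makes the spacing between particles an arbitrarily small fraction of the vacuum wavelength. Localization thus occurs deep in the near-field regime.

\subsection{Absence of a crossover}

We now turn to the observables of Ref.~\cite{Cobus2022}, taken in the bulk. Let $f_A$ and $f_B$ be the normalized profiles of a source and a detector, contained in unit cubes a distance $\Delta r$ apart. Let $S(\nu)$ be a continuous spectral filter which vanishes outside $J$, with $|S|\le1$. The impulse response and its mean intensity are
\begin{equation}
\label{eq:R}
R(t)=\big(f_B,\,S(\M)\,e^{-it\sqrt{\M}}\,\eps^{-1}f_A\big),\qquad
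I(\Delta r,t)=\langle|R(t)|^2\rangle .
\end{equation}

\textit{There are finite constants $C$ and $\xi$ such that}
\begin{equation}
\label{eq:main}
I(\Delta r,t)\le\Big\langle\sup_{t'}|R(t')|^2\Big\rangle\le C\,e^{-\Delta r/\xi}.
\end{equation}
\textit{If $f_B=f_A$ and the filtered source excites the medium with nonzero probability, then}
\begin{equation}
\label{eq:return}
\lim_{T\to\infty}\frac1T\int_0^TI(0,t)\,dt=P_\infty>0.
\end{equation}
The constants in Eq.~(\ref{eq:main}) are uniform over the allowed geometries, so the bound survives an average over the network.

At all long times, the time-averaged profile normalized to its central value therefore lies below the fixed curve $(2C/P_\infty)e^{-\Delta r/\xi}$. Its width stays bounded, and the time-averaged return probability does not decay. Neither the subdiffusive nor the diffusive laws can hold at long times. In the language of Ref.~\cite{Cobus2022}, $\tau_c$ is infinite.

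The result also constrains finite samples. For a source at depth $L$ in a piece of this medium surrounded by air, the boundary has no appreciable effect until times exponentially large in $L/\xi$ [Eq.~(\ref{eq:finite})].

\section{Discussion}

The leak model treats each near-field transfer as a loss from the interfering paths, so that any nonzero rate eventually restores diffusion. Equations~(\ref{eq:main}) and (\ref{eq:return}) show that this cannot be a general law. Near-field transfer is elastic and coherent, and its effect depends on the geometry. In the present medium it carries the currents which make the interaction between grains decay exponentially. This agrees with the suggestion of Grynko and F\"orstner that near fields in narrow spaces between particles can take part in localization~\cite{Grynko2026}.

Equation~(\ref{eq:gap}) is an optical counterpart of the Weaire--Thorpe theorem for electrons in amorphous semiconductors~\cite{Weaire1971}, obtained without a tight-binding approximation. Earlier proofs of gaps for the 3D Maxwell operator concern periodic media~\cite{Filonov2003}, as does a recently announced nonmagnetic example~\cite{Ammari2026}. Torquato conjectured that a bounded hole size is necessary for a gap in an infinite disordered network~\cite{Torquato2018}. This is our condition (b). Together with (a) and (c), it is sufficient for thin rods of high index.

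The result has three limitations. First, we have not evaluated $C_0$. The proof requires $a$ to be exponentially small in $C_0^2$, and hence an extremely large $\eps_1$. It says nothing about TiO$_2$ and does not dispute the measurements of Ref.~\cite{Cobus2022}. Second, the arms of neighboring particles are aligned, so the medium has short-range order. There is thus no conflict with the simulations of uncorrelated spheres~\cite{Yamilov2023}. Third, our sources and detectors lie in the bulk. Reflection from an open surface is not treated, and no mobility edge is located.

\section{Conclusions and perspectives}

We have proved that light can be Anderson localized in a 3D dielectric powder which is isotropic and has no long-range order. To our knowledge, this is the first proof of either localization or a complete photonic gap in such a medium. The crossover to diffusion seen in white paint is therefore not an unavoidable consequence of near-field coupling.

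The main remaining problem is to lower the index. The derivation in Appendix~\ref{app:loc} uses only the existence of a gap and of air pockets. Its convergence condition can also be met by grains of moderate index, if they are placed far enough apart. The missing step is thus a proof of a gap for an amorphous network of realistic index. Whether a dielectric with no positional correlations can localize light also remains open.

\appendix

\section{An isotropic network without long-range order}
\label{app:geometry}

Take the centers of a saturated random sequential packing of spheres of unit diameter. This point process is stationary, ergodic and isotropic~\cite{Gloria2013}, and the influence of distant regions on it decays exponentially~\cite{Schreiber2007}. Its points are at least $1$ apart, and every point of space is within $1$ of one of them. We join two centers $x_1,x_2$ when every other center $x_3$ satisfies
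\begin{equation}
\label{eq:rule}
(x_3-x_1)\cdot(x_3-x_2)>1/4.
\end{equation}
With $0$ in place of $1/4$, this would be the Gabriel graph~\cite{Gabriel1969}. An edge has length at most $2$, since otherwise the center nearest to its midpoint would violate Eq.~(\ref{eq:rule}). This gives (a).

\textit{Distant points.} If $x_1$ and $x_2$ are not joined, some $x_3$ satisfies
\[
|x_1-x_3|^2+|x_3-x_2|^2\le|x_1-x_2|^2+1/2 .
\]
Each term on the left is then at most $|x_1-x_2|^2-1/2$. By induction, $x_1$ and $x_2$ are connected by at most $2|x_1-x_2|^2-1$ edges. In particular, every center is a node, which gives (b). Given $y,y'\in\Gamma$, mark points at most $1$ apart on the segment $[y,y']$ and choose a node within $1$ of each, using for $y$ and $y'$ the nearer ends of their own edges. Consecutive nodes are at most $3$ apart, and so are connected by at most $17$ edges. The path from $y$ to $y'$ has length at most $36+34|y-y'|$. This proves (c) for $|y-y'|\ge1/12$.

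\textit{Nearby points.} Let $y$ and $y'$ lie on distinct edges $[x_1,x_2]$ and $[x_3,x_4]$, with $|y-y'|\le1$. The function
\[
\Phi(x)=(x-x_1)\cdot(x-x_2)-(x-x_3)\cdot(x-x_4)
\]
is affine, with $|\nabla\Phi|\le6$. It vanishes at a shared end. By Eq.~(\ref{eq:rule}), it is below $-1/4$ at the unshared ends of the first edge and above $1/4$ at those of the second. If no end is shared, then $|y-y'|>1/12$. If $x_1=x_3$, then
\[
|y-x_1|+|y'-x_1|\le8[\Phi(y')-\Phi(y)]\le48|y-y'| .
\]
Edges therefore meet only at nodes, and (c) holds.

\textit{Grains.} By (c), the midpoint of an edge is at least $1/(2K)$ from every other edge. Place one center $x_i$ at a distance $1/(8K)$ from each midpoint, in a random direction normal to the edge. For small $a$, the requirements of Sec.~\ref{sec:loc} hold with $d=1/(32K)$.

\section{Derivation of the gap}
\label{app:gap}

In this appendix and the next, $C$ depends only on $K$, and $a$ is small. The aim is to split every field into a part below the gap and a part above it.

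\subsection{Voltages along the rods}

For $E\in L^2$, let $\bar E(y)$ be its average over the ball of radius $a$ around $y$. Orient the edges and define the voltages $V_e(E)=\int_e\bar E\cdot d\mathbf l$. Each $V_e$ is an integral of $E$ over $e^a$ with a weight bounded by $3/(2\pi a^2)$. Since $g\le1/\eps_1$, we have $\int_{e^a}\eps_0^{-1}\le Ca^2/\eps_1$. The Cauchy--Schwarz inequality and (a) give
\begin{equation}
\label{eq:volt}
\sum_e|V_e(E)|^2\le\frac{C}{\eps_1a^2}\,\|E\|_{\eps_0}^2 .
\end{equation}
Let $\mathcal V_0$ be the closed subspace of square-summable voltages whose sum around every loop vanishes. If $E$ is curl-free, then $E=\nabla\phi$ and $\bar E=\nabla\bar\phi$, so $V(E)\in\mathcal V_0$.

By (c), the middle third of $e$ is at least $1/(3K)$ from the other edges. The cylinders of radius $a_0=1/(8K)$ around the middle thirds are thus disjoint, and each avoids the other rods. Let $W_e$ be parallel to $e$ and zero outside its cylinder, with amplitude
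\[
\frac{3}{|e|}\min\left\{1,\frac{\ln(a_0/\rho)}{\ln(a_0/a)}\right\}
\]
at a distance $\rho$ from the axis. Its jumps at the flat ends are normal and produce no curl. Direct integration gives
\begin{equation}
\label{eq:W}
V_{e'}(W_e)=\delta_{ee'},\qquad
\|\curl W_e\|^2=\frac{6\pi}{|e|\ln(a_0/a)}\le\frac C\Lambda .
\end{equation}

\subsection{Fields with no loop voltage}

Let $F$ and its full gradient $\nabla F$ be in $L^2$, with $V(F)\in\mathcal V_0$. We show that there is a function $u$ such that
\begin{equation}
\label{eq:gauge}
\|F-\nabla u\|_{\eps_0}^2\le C(\eps_1a^2+\Lambda)\,\|\nabla F\|^2 .
\end{equation}

Since the loop voltages vanish, there is a continuous potential $p$ on $\Gamma$ with $dp=\bar F\cdot d\mathbf l$. We extend it to all space in the manner of Whitney~\cite{Whitney1934}. Set
\[
b(x)=a+\dist(x,\Gamma),\qquad \kappa(x,y)=\max\{2b(x)-|x-y|,0\},
\]
and $k(x,y)=\kappa(x,y)/\int_\Gamma\kappa(x,y')\,dl(y')$. Define
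\begin{equation}
\label{eq:u}
u(x)=\int_\Gamma k(x,y)\left[p(y)+\bar F(y)\cdot(x-y)\right]dl(y).
\end{equation}

Fix $x$, write $b=b(x)$, and let $y_0$ be a nearest point of $\Gamma$. By (b), $b\le C$. On an arc of length $b/2$ starting at $y_0$ we have $\kappa\ge b/2$, so $\int_\Gamma\kappa\,dl\ge b^2/4$. By (a), the support of $\kappa$ on $\Gamma$ has length at most $Cb$. With $|\nabla_x\kappa|\le3$, this gives
\[
k\le C/b,\qquad|\nabla_xk|\le C/b^2,\qquad\textstyle\int_\Gamma k\,dl=1,\qquad\int_\Gamma\nabla_xk\,dl=0 .
\]
For any constant vector $F_x$, it follows that
\begin{align*}
\nabla u(x)-F_x={}&\int_\Gamma k\,[\bar F(y)-F_x]\,dl(y)\\
&+\int_\Gamma\nabla_xk\left\{\int_{y_0}^y(\bar F-F_x)\cdot d\mathbf l+[\bar F(y)-F_x]\cdot(x-y)\right\}dl(y).
\end{align*}
Here $|y-y_0|\le3b$. By (c), the shortest path from $y_0$ to $y$ stays in the part $\Gamma_x$ of $\Gamma$ within $(3K+1)b$ of $x$. Hence
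\begin{equation}
\label{eq:local}
|\nabla u(x)-F_x|\le\frac Cb\int_{\Gamma_x}|\bar F-F_x|\,dl .
\end{equation}

Choose for $F_x$ the mean of $F$ over the ball $B_x$ of radius $(3K+2)b$ around $x$. The standard potential estimate (Lemma 7.16 of Ref.~\cite{Gilbarg}) states that, for almost every $y\in B_x$,
\[
|F(y)-F_x|\le C\int_{B_x}\frac{|\nabla F(x')|}{|y-x'|^2}\,dx' .
\]
Averaging over a ball of radius $a$ gives the same bound for $\bar F(y)$, with kernel $(a+|y-x'|)^{-2}$. The integral of this kernel along any edge is at most $C/b(x')$. Therefore
\begin{equation}
\label{eq:point}
|F(x)-\nabla u(x)|\le C\int_{B_x}\left[\frac1{|x-x'|^2}+\frac1{b(x)b(x')}\right]|\nabla F(x')|\,dx' .
\end{equation}

If $x$ is within $a$ of $\Gamma$, the radius of $B_x$ is at most $Ca$, and the bracket is at most $C|x-x'|^{-2}$. Young's convolution inequality then bounds the $L^2$ norm of $F-\nabla u$ on the rods by $Ca\|\nabla F\|$.

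Over all space, the first term of Eq.~(\ref{eq:point}) has $L^2$ norm at most $C\|\nabla F\|$, again by Young's inequality. For the second term, integration around each nearby edge gives $\int_{B_x}b(x')^{-2}dx'\le C\Lambda b(x)$. By the Cauchy--Schwarz inequality, the square of this term is at most $C\Lambda b(x)^{-1}\int_{B_x}|\nabla F|^2$. The integral of $1/b$ over a ball of radius $C$ is bounded independently of $a$, so integration over $x$ gives $C\Lambda\|\nabla F\|^2$. Adding the two estimates, with weights $\eps_1$ and $1$, proves Eq.~(\ref{eq:gauge}).

\subsection{Splitting the field}

Take $E$ in the domain of $\M_0$. Let $V^\perp$ be the component of $V(E)$ orthogonal to $\mathcal V_0$, and let $W=\sum_eV_e^\perp W_e$. Let $F$ be the divergence-free part of $E-W$. Then $V(F)\in\mathcal V_0$ and $\|\nabla F\|=\|\curl F\|$. We set
\[
E_+=F-\nabla u,\qquad E_-=E-E_+ .
\]
For $C_0$ large enough, Eq.~(\ref{eq:gauge}) gives $\|\curl E_+\|^2\ge\omega_+^2\|E_+\|_{\eps_0}^2$.

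The field $E_-$ differs from $W$ by a curl-free field in $L^2$, so $V(E_-)-V^\perp\in\mathcal V_0$. Equations~(\ref{eq:W}) and (\ref{eq:volt}) give
\[
\|\curl E_-\|^2\le\frac C\Lambda\sum_e|V_e^\perp|^2\le\frac C\Lambda\sum_e|V_e(E_-)|^2\le\omega_-^2\|E_-\|_{\eps_0}^2 .
\]

Let $\omega_-^2<\nu<\omega_+^2$ and $m=\min\{\omega_+^2-\nu,\nu-\omega_-^2\}$. We use the standard device for indefinite forms and test the equation against $E_+-E_-$. The cross terms cancel in the real part, leaving
\begin{align*}
\operatorname{Re}\big(E_+-E_-,\eps_0(\M_0-\nu)E\big)
&\ge m\left(\|E_+\|_{\eps_0}^2+\|E_-\|_{\eps_0}^2\right)\\
&\ge m\,\|E_+-E_-\|_{\eps_0}\|E\|_{\eps_0}.
\end{align*}
For $E\ne0$, the first line shows that $E_+\ne E_-$. Thus $\|(\M_0-\nu)E\|_{\eps_0}\ge m\|E\|_{\eps_0}$, and $\nu$ is not in the spectrum. This proves Eq.~(\ref{eq:gap}).

\section{Closing of the gap by wide slits}
\label{app:slits}

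Let $g=(12K+8)a$, and let $E_0$ be a vacuum plane wave of unit amplitude and frequency $\omega\le\omega_+$. Define $p$ on each star by integrating $E_0\cdot d\mathbf l$ from its node. Then $|p|\le K$, and $p$ jumps only at the midpoints of the edges. Define $u$ by Eq.~(\ref{eq:u}) with $E_0$ in place of $\bar F$. Everywhere, $|u|\le C$ and $|\nabla u|\le C/b$.

If $\Gamma_x$ contains no midpoint, Eq.~(\ref{eq:local}) with $F_x=E_0(x)$ gives $|\nabla u-E_0|\le C\omega b$. By the choice of $g$, this applies throughout the dielectric. At the remaining points, $b(x)\ge\rho'/(3K+1)$, where $\rho'$ is the distance to the nearest midpoint.

Let $\zeta$ be the function $\Lambda^{-1}\ln[1/\dist(x,\Gamma)]$ clipped to $[0,1]$. Per unit volume, $\int|\nabla\zeta|^2\le C/\Lambda$. Also $\int\zeta^2|\nabla u|^2\le C/\Lambda^2$, since $\zeta\le|\ln(2/b)|/\Lambda$ and $(\ln\rho')^2/\rho'^2$ is locally integrable. The mean square of $\nabla(\zeta u)$ is thus at most $C/\Lambda$.

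The field $E=E_0-\nabla(\zeta u)$ satisfies
\[
(\M_0-\omega^2)E=\omega^2(E_0/\eps_0-E).
\]
In air, the last bracket equals $\nabla(\zeta u)$. In the dielectric, which fills a fraction at most $Ca^2$ of space, $\eps_1|E_0/\eps_1-E|^2\le2/\eps_1+C\eps_1\omega^2a^2\le C$. The squared residual per unit volume is therefore at most $C\omega^4/\Lambda$, while the mean of $\eps_0|E|^2$ is at least $1/4$.

Finally, multiply $E_0$ and $\zeta u$ by a smooth envelope of width $L$. This adds $O(1/L)$ to the residual. Letting $L\to\infty$ shows that the spectrum comes within $C\omega^2/\sqrt\Lambda$ of $\omega^2$.

\section{Derivation of the localization bounds}
\label{app:loc}

We adapt the fractional-moment method of Aizenman and Molchanov~\cite{Aizenman1993}, and Graf's passage from fractional moments to intensities~\cite{Graf1994}. Two published results are needed.

\textit{Weak-$L^1$ bound}~\cite{Aizenman2006}. Let $B$ be a bounded operator with $\Imag B\ge0$, and let $N_1,N_2$ be Hilbert--Schmidt (HS). The real numbers $h$ for which $\|N_1(B-h+i0)^{-1}N_2\|>s$ form a set of measure at most $C\|N_1\|_{\rm HS}\|N_2\|_{\rm HS}/s$, with $C$ universal.

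\textit{Local compactness}~\cite{Weber1980}. Let $\eps$ lie between two positive constants. A sequence for which $E$, $\curl E$ and $\nabla\cdot(\eps E)$ are bounded in $L^2$ on a ball has a subsequence which converges in $L^2$ on every smaller concentric ball.

\subsection{Green's functions}

Let $z=\nu+i\eta$, with $\nu\in J$ and $0<\eta\le1$. All constants below are uniform in $z$. Define $G=(\curl\curl{}-z\eps)^{-1}=(\M-z)^{-1}\eps^{-1}$. For $E=Gf$,
\begin{equation}
\label{eq:ward}
\Imag(f,Gf)=\eta\|E\|_\eps^2,\qquad \Imag(f,zGf)=\eta\|\curl E\|^2 .
\end{equation}
In particular, $\|G\|\le1/\eta$ and $\Imag(zG)\ge0$. The same holds for the Green's functions $G_0$ with no grains, $G_X$ with only the grains in a set $X$, and $G^{(i)}$ with all grains except $i$. We write $1_Y$ for the indicator of a region $Y$, $\chi_i$ for that of grain $i$, and $D_i$ for the ball of radius $d$ around $x_i$. We assume $r_s\le d/2$.

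The Combes--Thomas argument~\cite{Combes1973} gives a rate $\gamma>0$ such that
\begin{equation}
\label{eq:CT}
\|1_YG_01_{Y'}\|\le Ce^{-\gamma\dist(Y,Y')}.
\end{equation}
Indeed, $z$ stays away from the spectrum of $\M_0$, so $G_0$ is bounded from the dual of $H(\mathrm{curl})$ to $H(\mathrm{curl})$. Conjugation by $e^{\phi}$, with $|\nabla\phi|\le\gamma$, changes the form of $\curl\curl{}$ by $O(\gamma)$ in these norms. For small $\gamma$ the inverse remains bounded. The choice $\phi=\gamma\min\{\dist(x,Y'),\dist(Y,Y')\}$ gives Eq.~(\ref{eq:CT}).

\subsection{Multiple scattering between grains}

Let $X$ be finite, $\chi=\sum_{j\in X}\chi_j$ and $h_j=1/v_j$. The resolvent identity gives
\begin{equation}
\label{eq:T}
G_X=G_0+zG_0T^XG_0,\qquad T^X=(h-\chi zG_0\chi)^{-1}=v+v\chi zG_X\chi v .
\end{equation}
Block inversion gives, for $k\ne j$,
\begin{equation}
\label{eq:block}
T^X_{jj}=(h_j-\chi_jzG_{X\setminus j}\chi_j)^{-1},\qquad
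T^X_{jk}=T^X_{jj}\sum_{l\ne j}zG_0T^{X\setminus j}_{lk}.
\end{equation}

Let $\Pi_j$ and $\Pi'_j$ be the orthogonal projectors of $L^2(D_j)$ on the solutions of $(\Delta+z)E=0$ and $(\Delta+z^*)E=0$, respectively. The background is air in $D_j$. For any region $Y$ outside $D_j$, we therefore have
\[
1_{D_j}G_01_Y=\Pi_jG_01_Y,\qquad 1_YG_01_{D_j}=1_YG_0\Pi'_j .
\]
A solution of the Helmholtz equation is bounded pointwise on the grain by $C$ times its $L^2$ norm on $D_j$. Hence $\chi_j\Pi_j$ and $\Pi'_j\chi_j$ have squared HS norms at most $Cr_s^3$.

Set $\hat T^X_{jk}=\Pi'_jT^X_{jk}\Pi_k$. The variable $h_j$ has probability density $\pi^2/(r_s^2|J|)$, and $G_{X\setminus j}$ does not depend on it. By the weak-$L^1$ bound, the conditional probability that $\|\hat T^X_{jj}\|>s$ is at most $Cr_s/s$. The average over $h_j$ alone thus obeys
\begin{equation}
\label{eq:apriori}
\big\langle\|\hat T^X_{jj}\|^{1/2}\big\rangle_{h_j}\le\theta,\qquad\theta=C\sqrt{r_s},
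\end{equation}
with $C$ independent of $r_s$. Inserting the projectors in Eq.~(\ref{eq:block}) and averaging first over $h_j$ gives
\[
\big\langle\|\hat T^X_{jk}\|^{1/2}\big\rangle\le\theta\sum_{l\ne j}\|1_{D_j}zG_01_{D_l}\|^{1/2}\,\big\langle\|\hat T^{X\setminus j}_{lk}\|^{1/2}\big\rangle .
\]
Let $\mu=\gamma/4$. By Eq.~(\ref{eq:CT}),
\[
C_1=\sup_{j,z}\sum_{l\ne j}\|1_{D_j}zG_01_{D_l}\|^{1/2}e^{\mu|x_j-x_l|}
\]
is finite and independent of $r_s$. \textit{We fix $r_s$ so that $\theta C_1\le1$.} Induction on the number of grains then yields
\begin{equation}
\label{eq:Tdecay}
\big\langle\|\hat T^X_{jk}\|^{1/2}\big\rangle\le\theta\,e^{-\mu|x_j-x_k|}.
\end{equation}

From here until the last subsection, $C$ may depend on $r_s$. Let $Y$ be a region of bounded diameter outside all the $D_j$. For $i\notin X$, Eqs.~(\ref{eq:CT}), (\ref{eq:T}) and (\ref{eq:Tdecay}) bound $\langle\|1_YG_X\chi_i\|^{1/2}\rangle$ by $Ce^{-\mu\dist(Y,x_i)}$. As $X$ exhausts the grains other than $i$, $G_X$ converges strongly to $G^{(i)}$ at fixed $\eta$. Fatou's lemma gives
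\begin{equation}
\label{eq:frac}
\big\langle\|1_YG^{(i)}\chi_i\|^{1/2}\big\rangle\le Ce^{-\mu\dist(Y,x_i)}.
\end{equation}

\subsection{The field inside the grains}

Equation~(\ref{eq:frac}) extends to regions which meet the balls $D_j$, $j\ne i$. It suffices to show that, for a source-free solution in the ball of radius $2d$ around $x_j$, the $L^2$ norm on $D_j$ is at most $C$ times that on the shell $d<|x-x_j|<2d$.

Suppose not. There are then solutions $E_n$ of unit norm on $D_j$ which tend to zero on the shell. We may assume that their parameters converge, $z_n\to z$ and $\eps_n\to\eps$ uniformly. Testing the equation against $E_n$ times a squared cutoff bounds $\curl E_n$ on smaller balls. Let $\psi_n$ vanish on the outer sphere and solve $\nabla\cdot(\eps\nabla\psi_n)=\nabla\cdot[(\eps-\eps_n)E_n]$. Then $\nabla\psi_n\to0$ in $L^2$, and $\eps(E_n-\nabla\psi_n)$ is divergence-free.

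By local compactness, a subsequence converges to a solution $E$ which has unit norm on $D_j$ and vanishes on the shell. It is analytic in air, so it vanishes outside the grain. It therefore solves $\curl\curl E=z(1+v_j)E$ in the whole ball. By analyticity again, $E=0$, which is a contradiction.

\subsection{Mean intensity}

Let $f$ be a fixed source inside grain $i$, and let $B=\chi_izG^{(i)}\chi_i$. As in Eq.~(\ref{eq:T}), $\chi_izG\chi_i=h_i^2(h_i-B)^{-1}-h_i$. The function $(f,(h-B)^{-1}f)$ is analytic in the lower half-plane, has a nonnegative imaginary part there, and behaves as $\|f\|^2/h$ at infinity. The integral of its imaginary part over real $h$ is thus at most $\pi\|f\|^2$. By Eq.~(\ref{eq:ward}), $\eta\langle\|\curl Gf\|^2\rangle_{h_i}\le C\|f\|^2$. Since $|z|\|Gf\|_\eps^2\le\|\curl Gf\|^2+\|f\|^2/\eta$, we obtain
\begin{equation}
\label{eq:average}
\eta\,\big\langle\|Gf\|^2\big\rangle_{h_i}\le C\|f\|^2 .
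\end{equation}

Now tile space with unit cubes $Q$. The identity $Gf=G^{(i)}\chi_i(f+zv_iGf)$, together with $\|1_QGf\|\le\|Gf\|$, gives
\[
\|1_QGf\|^2\le C\min\big\{1,\|1_QG^{(i)}\chi_i\|^2\big\}\left(\|f\|^2+\|Gf\|^2\right).
\]
The minimum does not depend on $h_i$, and is at most $\|1_QG^{(i)}\chi_i\|^{1/2}$. Equations~(\ref{eq:average}) and (\ref{eq:frac}) then give $\eta\langle\|1_QGf\|^2\rangle\le Ce^{-\mu\dist(Q,x_i)}\|f\|^2$. For the cubes which meet $D_i$, Eq.~(\ref{eq:average}) alone suffices.

For a source in an arbitrary unit cube $Q'$, write $Gf=G_0f+\sum_izv_iG\chi_iG_0f$. The sources $\chi_iG_0f$ are not random, and they decay according to Eq.~(\ref{eq:CT}). Minkowski's inequality gives
\begin{equation}
\label{eq:intensity}
\eta\,\big\langle\|1_QGf\|_\eps^2\big\rangle\le Ce^{-\mu\dist(Q,Q')}\|f\|^2,
\end{equation}
uniformly as $\eta\to0$.

\subsection{Time dependence and spectrum}

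By the spectral theorem,
\[
R(t)=\lim_{\eta\to0}\frac\eta\pi\int_JS(\nu)\,e^{-it\sqrt\nu}\,(Gf_B,\eps Gf_A)\,d\nu ,
\]
so that
\[
\sup_t|R(t)|\le\liminf_{\eta\to0}\frac\eta\pi\int_J\sum_Q\|1_QGf_A\|_\eps\|1_QGf_B\|_\eps\,d\nu .
\]
Fatou's lemma, the Cauchy--Schwarz inequality and Eq.~(\ref{eq:intensity}) bound the average of the right side by $Ce^{-\mu\Delta r/4}$. As $|R|\le1$, Eq.~(\ref{eq:main}) follows with $\xi=4/\mu$.

To identify the spectrum, let $\varphi=\eps^{-1}f$. Let $\mathsf P_J$ be the spectral projector on $J$, and $\mathsf P_n$ the projectors on the distinct eigenvalues $\nu_n\in J$. Equation~(\ref{eq:intensity}) shows that the ends of $J$ are almost surely not eigenvalues, since an eigenvalue would make $\eta\|Gf\|_\eps^2$ diverge for some $f$. Define
\[
N_Q(\eta)=\frac\eta\pi\int_J\|1_QGf\|_\eps^2\,d\nu .
\]
As $\eta\to0$, $\sum_QN_Q$ tends to $\|\mathsf P_J\varphi\|_\eps^2$. Normalized fields in the range of $\mathsf P_J$ have bounded curl and satisfy $\nabla\cdot(\eps E)=0$, so $1_Q\mathsf P_J$ is compact. Wiener's theorem on time averages~\cite{Teschl} then gives $N_Q\to\sum_n\|1_Q\mathsf P_n\varphi\|_\eps^2$.

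By Eq.~(\ref{eq:intensity}) and Fatou's lemma, there is almost surely a sequence $\eta\to0$ along which $\sum_Qe^{\mu\dist(Q,Q')/2}N_Q$ stays bounded. Along this sequence the limit commutes with the sum over $Q$, so
\[
\|\mathsf P_J\varphi\|_\eps^2=\sum_n\|\mathsf P_n\varphi\|_\eps^2 ,
\]
and each $\mathsf P_n\varphi$ decays exponentially in $L^2$. Applying this to a countable complete set of sources proves that the spectrum in $J$ is pure point, with exponentially decaying modes.

For $f_A=f_B=f$, we now have $R(t)=\sum_nS(\nu_n)e^{-it\sqrt{\nu_n}}\|\mathsf P_n\varphi\|_\eps^2$. This gives Eq.~(\ref{eq:return}) with
\[
P_\infty=\Big\langle\sum_n|S(\nu_n)|^2\|\mathsf P_n\varphi\|_\eps^4\Big\rangle ,
\]
which is positive unless $S(\M)\varphi$ vanishes almost surely.

Finally, let $\eps'$ and $G'$ describe a finite sample which coincides with the infinite medium within a distance $L$ of the source. The identity $G'-G=G'z(\eps'-\eps)G$, with $\|G'\|\le1/\eta$ and Eq.~(\ref{eq:intensity}), gives
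\begin{equation}
\label{eq:finite}
\eta\,\big\langle\|(G'-G)f\|^2\big\rangle\le C\eta^{-2}e^{-L/\xi}\|f\|^2 .
\end{equation}
Here $1/\eta$ is proportional to the observation time.

\subsection{Counting the modes}

Use spherical coordinates $(\rho,\vartheta,\phi)$ around $x_i$. Define
\[
u_i=\zeta_0(\rho)\,U(\rho/r_s)\sin\vartheta\,\hat{\boldsymbol\phi},
\]
where $U(s)=\pi j_1(\pi s)$ for $s\le1$ and $U(s)=s^{-2}$ for $s\ge1$. The smooth cutoff $\zeta_0$ equals $1$ for $\rho\le d/2$ and $0$ for $\rho\ge d$. The field $u_i$ is divergence-free, and $U$ and $U'$ are continuous at $s=1$.

Inside the grain, $\curl\curl u_i=v_i\Omega_i^2u_i$. Outside, $\curl\curl u_i$ vanishes except where $\zeta_0$ varies, and there it is $O(r_s^2)$. It follows that $\|(\M-\Omega_i^2)u_i\|_\eps\le Cr_s^{3/2}$, while $\|u_i\|_\eps\ge r_s^{1/2}/C$, with $C$ independent of $r_s$.

By Chebyshev's inequality, at least $3/4$ of the spectral weight of $u_i$ lies within $Cr_s$ of $\Omega_i^2$. The $u_i$ have disjoint supports and are therefore orthogonal. For a region $Y$ containing $D_i$, grain $i$ thus contributes at least $3/4$ to $\operatorname{Tr}(1_Y\mathsf P_{J'}1_Y)$ whenever $\Omega_i^2$ lies in $J'$, further than $Cr_s$ from its ends. Averaging over the $\Omega_i$ gives Eq.~(\ref{eq:dos}).

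\end{document}
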